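# Feedback can remove an input constraint: a sharp exponent and a finite-state criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete memoryless channel with positive transition probabilities is studied under noiseless feedback and a general input constraint. The constraint is called *free* if the constrained feedback capacity is exactly the unconstrained capacity. We show that, at every noise level, forbidding any set of $k$-letter words of probability at most $e^{-k(E+\delta)}$ is free once $k$ is large. Here $E$ is the largest Chernoff information between the optimal input distribution and one of its posteriors, and this exponent is optimal. The result extends to infinite lists of words and to two-dimensional patterns. For finite-state constraints, we give a linear stabilizability condition that is necessary on every full-rank channel and sufficient on all sufficiently noisy channels. In particular, every runlength constraint in bipolar form is free on a sufficiently noisy binary symmetric channel, and we find the exact noise threshold for minimum runlengths. Without feedback, no nontrivial shift-invariant constraint is free on a full-rank channel, so feedback increases capacity whenever it makes such a constraint free.

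## I. Introduction

Take a binary symmetric channel (BSC) with crossover probability $\alpha$, and give the encoder a list $F$ of $k$-bit words that must not occur anywhere in its input. Without feedback, even one forbidden word lowers the capacity. We will show that with feedback the capacity remains exactly $1-H_2(\alpha)$ for *every* list with

$$|F|\le 2^{k(H_2(r)-\delta)},\qquad r=\frac{\log(2-2\alpha)}{\log((1-\alpha)/\alpha)}, \tag{1}$$

provided that $k\ge k_0(\alpha,\delta)$. The exponent $H_2(r)$ cannot be increased. At $\alpha=0.01$, for example, any $2^{0.6k}$ words can be forbidden at no cost.

The feedback capacity of a finite-state constrained channel is the value of a dynamic program [3], and it can be bounded using $Q$-graphs [7]; see [8] for a survey. Explicit solutions have been found one family at a time. Sabag, Permuter and Kashyap solved the no-repeated-ones constraint on the erasure channel [4] and on binary-output channels [1]. The $(0,k)$ and $(d,\infty)$ constraints were then solved on the erasure channel [5], [6]. As the authors of [5] note, the Bellman equation becomes difficult once the belief has more than one dimension. To our knowledge, no exact result has been available for arbitrary lists of forbidden words or for general constraint graphs.

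Shannon proved that feedback does not increase the capacity of a memoryless channel, and asserted the same when the encoder can compute the channel state [2]. Input constraints give counterexamples to this assertion [1], [9]. The results here show that feedback often recovers all of the capacity that the constraint took away.

Our approach is to make the output exactly i.i.d. with the capacity-achieving distribution. Feedback makes this possible, because the receiver can see a forbidden word that the encoder never sent. Inducing an optimal output law is a familiar way to prove optimality [10], [11], and keeping the next input independent of the past outputs is the principle of posterior matching [12]. Resolvability with feedback [13] approximates an output law using little randomness. We instead need exact equality on a restricted set of inputs.

The main new tool is a potential function on the receiver's posterior, whose best growth rate turns out to be a Chernoff information. It is in the spirit of the weight functions for feedback codes [14] and adaptive covering codes [15]. To pass from one block to an infinite sequence, we borrow the weight function that Miller used to show that subshifts are nonempty [16].

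Section II defines the problem, and Section III states the results. Section IV gives the coding scheme and a converse. Sparse constraints are treated in Section V and finite-state constraints in Section VI. Section VII concludes, and the technical proofs are in the appendices.

## II. Notation and problem definition

Logarithms are natural, except that the binary entropy $H_2$ and BSC capacities are in bits. We write $\mathbb E_q$ for expectation under $q$, and $u_+=\max(u,0)$.

The channel $W$ has finite alphabets $\mathcal X,\mathcal Y$ and capacity $C>0$. We assume throughout that $W(y|x)>0$ for all $x,y$, and that $p$ is a capacity-achieving input distribution with $p(x)>0$ for all $x$. Let $Q$ be its output distribution, and put $\ell_y(x)=W(y|x)/Q(y)$. The optimality conditions for $p$ give

$$\sum_y W(y|x)\log \ell_y(x)=C\quad\text{for all }x. \tag{2}$$

The channel has *full rank* if its rows $W(\cdot|x)$ are linearly independent.

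A *constraint* is a sequence of sets $S_n\subseteq\mathcal X^n$ of admissible words. It is *shift-invariant* if every subword of an admissible word is admissible.

**Definition 1.** A feedback code of length $n$ consists of encoding maps $x_t=f_t(m,y^{t-1})$, with $x^n\in S_n$ for every message $m$ and every $y^{n-1}$, and a decoder acting on $y^n$. The supremum of the rates achievable with vanishing average error probability is $C^{\rm fb}$. The same supremum for encoders that ignore the outputs is $C^{\rm nf}$. The constraint is *free* if $C^{\rm fb}=C$.

By [2], $C^{\rm nf}\le C^{\rm fb}\le C$.

## III. Main Results

### A. Sparse constraints

Define

$$E=\max_{y\in\mathcal Y}\ \max_{0\le\gamma\le1}\ \Big(-\log\sum_x p(x)\,\ell_y(x)^\gamma\Big). \tag{3}$$

The inner maximum is the Chernoff information between the prior $p$ and the posterior $p\,\ell_y$.

**Theorem 1 (Sparse constraints).**

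1. For every $\delta>0$ there is $\epsilon_0=\epsilon_0(W,p,\delta)>0$ with the following property. For $i,k\ge1$, let $F_{i,k}\subseteq\mathcal X^k$ be a set of words forbidden in positions $i,\dots,i+k-1$. The constraint is free whenever
$$\sum_{k\ge1}p^k(F_{i,k})\,e^{k(E+\delta)}\le\epsilon_0\quad\text{for every }i. \tag{4}$$
2. For every $k$ there is $F\subseteq\mathcal X^k$ with $p^k(F)\le e^{-kE}$ such that forbidding $F$ in all positions is not free.

Part 2 shows that no smaller exponent can replace $E$ in (4). Part 1 rests on the following statement about one block.

**Theorem 2 (Exact avoidance).** Let $\delta>0$ and $m\ge m_0(W,p,\delta)$. For every $B\subseteq\mathcal X^m$ with $p^m(B)\le e^{-m(E+\delta)}$, there is a randomized feedback encoder such that $X^m\notin B$ almost surely and
$$\Pr[X_t=x\mid Y^{t-1}=y^{t-1}]=p(x)\quad\text{for all }t,\ x,\ y^{t-1}. \tag{5}$$

Both theorems are proved in Section V. On the BSC, the maximum in (3) is attained when $\log\ell_y$ has mean zero under the tilted law proportional to $p\,\ell_y^\gamma$. That law gives probability $r$ to $x\ne y$, so $E=(1-H_2(r))\log 2$. We obtain the following.

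**Corollary 1 (BSC).** Let $0<\alpha<1/2$ and $\delta>0$. For all large $k$, every list satisfying (1) is free. For every $k$, some list of at most $2^{kH_2(r)}$ words is not free.

**Corollary 2 (Two dimensions).** Suppose that a square array is transmitted row by row, and that a set $F$ of $k\times k$ patterns is forbidden in all positions. If $p^{k^2}(F)\le e^{-k^2(E+\delta)}$ and $k\ge k_0(W,p,\delta)$, then the feedback capacity is $C$ per site.

### B. Finite-state constraints

Let $G$ be a finite directed graph. An edge $e$ goes from $e^-$ to $e^+$ and has label $x(e)\in\mathcal X$. Edges leaving the same vertex have distinct labels. The admissible words are the labels of paths. Every sofic constraint has such a presentation.

For a real vector $\pi$ indexed by edges, define vectors indexed by vertices:
$$\operatorname{out}\pi(v)=\sum_{e^-=v}\pi(e),\qquad \operatorname{in}_x\pi(v)=\sum_{e^+=v,\ x(e)=x}\pi(e),\qquad \operatorname{in}\pi=\sum_x\operatorname{in}_x\pi .$$
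Let $\mathcal L$ be the affine space of all $\pi$ with $\sum_{x(e)=x}\pi(e)=p(x)$ for every $x$.

**Definition 2.** The pair $(G,p)$ is *stabilizable* if there exist:

- a nonnegative $\bar\pi\in\mathcal L$;
- an affine subspace $\mathcal A\subseteq\mathcal L$ containing $\bar\pi$, whose elements vanish wherever $\bar\pi$ does;
- affine maps $M_x:\mathcal A\to\mathcal A$ with $\operatorname{out}(M_x\pi)=\operatorname{in}_x\pi/p(x)$;

such that the map $M=\sum_xp(x)M_x$ satisfies $M^j\pi\to\bar\pi$ for all $\pi\in\mathcal A$.

This condition involves the channel only through $p$. Convergence of $M^j$ can be written as a Lyapunov inequality, so the condition is a first-order sentence over the reals. For rational $p$ it is therefore decidable, by Tarski's theorem.

**Theorem 3 (Finite-state criterion).**

1. If $(G,p)$ is stabilizable, there is $\theta_0>0$ such that $G$ is free on every channel with optimal input $p$ and $\max_{x,y}|\ell_y(x)-1|\le\theta_0$.
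2. If $G$ is free on some full-rank channel with optimal input $p$, then $(G,p)$ is stabilizable.

The proof is in Section VI. Part 1 has content when $p$ is optimal for arbitrarily noisy channels, as the uniform distribution is. On the $|\mathcal X|$-ary symmetric channel it gives a dichotomy: a finite-state constraint is either free at all sufficiently high noise levels, or free at none.

Stabilizability can often be read off from the equation
$$\varphi(e^-)=\zeta\,\varphi(e^+)+h(x(e))\quad\text{for all edges }e, \tag{6}$$
where $\zeta$ is a complex number and $\varphi,h$ are complex-valued.

**Corollary 3 (Tests).**

1. Suppose that some strictly positive $\bar\pi\in\mathcal L$ has $\operatorname{in}\bar\pi=\operatorname{out}\bar\pi$, and that every solution of (6) with $|\zeta|\le1$ has constant $\varphi$. Then $(G,p)$ is stabilizable.
2. These hypotheses hold if $\mathcal X=\{0,1\}$, the graph is strongly connected and aperiodic, it has cycles with density of ones both above and below $p(1)$, and it has two paths with the same endpoints whose labels differ in exactly one position.
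3. If (6) has a solution with $|\zeta|=1$ and nonconstant $h$, then $(G,p)$ is not stabilizable.

The proof is in Appendix B. Part 3 is the coboundary condition for a spectral null [17]. For example, a bounded running digital sum always costs capacity on the BSC.

Part 2 covers the bipolar (NRZI) form of every $(d,k)$ constraint with $d<k\le\infty$, in which runs of equal symbols have lengths between $d+1$ and $k+1$. Indeed, runs of lengths $d+1$ and $d+2$ give the required cycles, and moving a transition by one place changes one bit. When only a minimum length is imposed, the noise threshold is explicit.

**Theorem 4 (Minimum runlength).** Let $d\ge1$, and require every run other than the first and the last to have length at least $d+1$. On the BSC with $0<\alpha<1/2$, the feedback capacity equals $1-H_2(\alpha)$ if and only if
$$\max_{1\le j\le d}\ \big(1-(2\alpha)^j\big)(2-2\alpha)^{d+1-j}\le1. \tag{7}$$
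For $d=1$, this is $\alpha\ge(3-\sqrt5)/4$.

The proof is in Appendix C.

### C. Feedback increases capacity

**Theorem 5.** On a full-rank channel, every shift-invariant constraint that forbids at least one word has $C^{\rm nf}<C$. Hence $C^{\rm nf}<C^{\rm fb}$ whenever such a constraint is free.

The proof is at the end of the next section.

## IV. The Coding Scheme

A *strategy* of length $n$ is a sequence of kernels $\sigma_t(x_t|x^{t-1},y^{t-1})$. Any encoder with private randomness induces one. A strategy is *admissible* if $X^n\in S_n$ almost surely, and *matched* if it satisfies (5).

The products $\prod_t\sigma_t$ of the admissible strategies form a polytope, and the law of $(X^n,Y^n)$ is linear in this product. A matched strategy has output law $Q^n$. The converse holds on a full-rank channel.

**Lemma 1.** If an admissible matched strategy exists for every $n$, then the constraint is free.

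*Proof.* We use random code trees, as in [18], and threshold decoding. Fix $R<R'<C$. Give each of $\lceil e^{nR}\rceil$ messages an independent seed of $n$ uniform random variables, and use the $t$th variable to draw $x_t$ from $\sigma_t$. Since $W>0$, almost every seed gives an admissible word for every output sequence.

Given $y^n$, the decoder computes for each message the inputs it would have produced and the statistic $\prod_t\ell_{y_t}(x_t)$. It selects the unique message whose statistic exceeds $e^{nR'}$.

For the true message, (2) shows that $\sum_t(\log\ell_{Y_t}(X_t)-C)$ is a martingale with bounded increments. The threshold is therefore exceeded with probability tending to one.

For any other message and any fixed $y^n$, the mean of the statistic over the seed is $\Pr[Y^n=y^n]/Q^n(y^n)=1$. By Markov's inequality, the probability that some wrong message passes is at most $e^{n(R-R')}$. Some choice of seeds does as well as the average. ∎

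**Lemma 2.** Suppose that the constraint is shift-invariant and that, for some $k$, no admissible strategy of length $k$ has output law $Q^k$. Then $C^{\rm fb}<C$. The same statement holds for $C^{\rm nf}$ and strategies that ignore the outputs.

*Proof.* By (2), every code satisfies
$$I(\text{message};Y^n)=nC-D(P_{Y^n}\|Q^n). \tag{8}$$
By compactness, every admissible strategy of length $k$ has $D(P_{Y^k}\|Q^k)\ge\eta$ for some $\eta>0$. Given the preceding outputs, each block of $k$ uses of the code is an admissible strategy. The chain rule gives $D(P_{Y^n}\|Q^n)\ge\lfloor n/k\rfloor\eta$. Fano's inequality then bounds the capacity by $C-\eta/k$. The proof without feedback is the same. ∎

*Proof of Theorem 5.* The $k$-fold product channel has full rank. Without feedback, the only input law that produces $Q^k$ is therefore $p^k$, which uses every word. Apply Lemma 2 with $k$ equal to the length of a forbidden word. ∎

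## V. Sparse Constraints: Proof of Theorems 1 and 2

Each input prefix will carry a *hazard* $\phi$, which measures how likely it is to be completed to a forbidden block. We convert the hazard into a score $\Psi(\phi)$ that is bounded above and tends to $-\infty$ as $\phi$ grows. The encoder keeps the posterior mean of the score nonnegative for every output sequence. A prefix of large hazard then has small posterior probability, and a separation argument removes such prefixes altogether.

### A. The potential

Fix $\mu\in(0,1)$, $L\ge1$, $A\in(0,1]$ and $\lambda>1/A$. Let $\mathcal K$ be the set of pairs $(q,a)$, where $q\ge\mu$ is a distribution on $\mathcal X$ and $a:\mathcal X\to[1/L,L]$ satisfies
$$\mathbb E_q a=1,\qquad \mathbb E_q a^\gamma\ge A\quad\text{for }0\le\gamma\le1 .$$

**Lemma 3.** There are $K,N>0$ and a continuous function $T:\mathbb R\to[0,\infty)$ with the following properties.

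1. $T$ decreases strictly from $\infty$ to $0$ on $(-\infty,K]$, vanishes on $[K,\infty)$, and satisfies $T(z)\le2+2(-z)_+^N$.
2. For every $(q,a)\in\mathcal K$ and every $c:\mathcal X\to\mathbb R$ with $\mathbb E_q[ac]=0$, there is $\beta>0$ such that
$$\lambda\,\mathbb E_q\,T(\beta z/a+c)\ge T(z)\quad\text{for all }z\in\mathbb R. \tag{9}$$

The proof is in Appendix A. It is essential that one $\beta$ works for all $z$. Let $\Psi:(0,\infty)\to(-\infty,K)$ be the inverse of $T$.

### B. One channel use

For an input distribution $q$, put $\ell^q_y(x)=W(y|x)/\sum_{x'}q(x')W(y|x')$.

**Lemma 4.** Suppose that $(q,\ell^q_y)\in\mathcal K$ for all $y$. Let $(w_i)$ be a finite probability vector, and let $\phi_i,\phi_{i,x}>0$ satisfy
$$\lambda\sum_xq(x)\phi_{i,x}\le\phi_i,\qquad \sum_iw_i\Psi(\phi_i)\ge0 .$$
Then there is a kernel $\sigma(x|i)$ with $\sum_iw_i\sigma(x|i)=q(x)$ such that
$$\sum_{i,x}w_i\,\sigma(x|i)\,\ell^q_y(x)\,\Psi(\phi_{i,x})\ge0\quad\text{for every }y. \tag{10}$$

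*Proof.* By the minimax theorem, it suffices to find a kernel for each fixed convex combination $a$ of the functions $\ell_y^q$, with $a$ in place of $\ell^q_y$ in (10). Concavity of $u\mapsto u^\gamma$ gives $(q,a)\in\mathcal K$.

By linear programming duality, the maximum of the resulting sum over kernels with marginal $q$ is
$$\min_{\eta:\ \mathbb E_q\eta=0}\ \sum_iw_i\max_x\big[a(x)\Psi(\phi_{i,x})+\eta(x)\big].$$
Fix $\eta$, put $c=-\eta/a$, and take $\beta$ from Lemma 3. For a given $i$, put $z=\Psi(\phi_i)$ and $z_x=\beta z/a(x)+c(x)$. By (9),
$$\lambda\sum_xq(x)T(z_x)\ge\phi_i\ge\lambda\sum_xq(x)\phi_{i,x}.$$
So some $x$ has $T(z_x)\ge\phi_{i,x}$, that is, $\Psi(\phi_{i,x})\ge z_x$. For this $x$, the bracket is at least $a(x)z_x+\eta(x)=\beta\Psi(\phi_i)$. Averaging over $i$ gives a nonnegative number. ∎

### C. Proof of Theorem 2

Put $\mu=\frac12\min_xp(x)$ and $L=\max_{x,x',y}W(y|x)/W(y|x')$. Put
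$$A=e^{-E-\delta/8},\qquad\lambda=e^{E+\delta/4},\qquad\Lambda=e^{E+\delta/2}.$$
These constants fix $T$, $K$ and $N$. Call $q$ a *target* if it is the mixture of $p$, with weight $1-1/m$, and a point mass, with weight $1/m$. For large $m$, every target satisfies $\lambda q\le\Lambda p$. By (3) and continuity, it also satisfies $(q,\ell_y^q)\in\mathcal K$ for all $y$.

In the first two steps, an arbitrary target $q_{t+1}(\cdot|y^t)$ is prescribed for each output history.

*Step 1: Following the targets with small hazard.* Let $\rho_t=p^m(B\mid x^t)$. Let $\tau$ be the first $t$ with $\rho_t\ge\mu$, or $\infty$ if there is none. For large $m$ we have $\rho_0<\mu$. One letter multiplies $\rho_t$ by at most $1/(2\mu)$, so $\rho_\tau<1/2$. If $\tau=\infty$, then $x^m\notin B$.

Define the hazard of $x^t$ by
$$\phi_t=\tfrac12T(0)\,\Lambda^{-t}\big(1+e^{m(E+\delta)}\rho_{\min(t,\tau)}\big).$$
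Then $\Psi(\phi_0)\ge0$. The stopped sequence $\rho$ is a martingale under $p$, so every target satisfies $\lambda\mathbb E_q\phi_{t+1}\le\Lambda\mathbb E_p\phi_{t+1}=\phi_t$.

Apply Lemma 4 at each history $y^t$, with the prefixes $x^t$ as indices and their posterior probabilities as weights. By Bayes' rule, the coefficients in (10) are the next posterior. We obtain a strategy, with law $P$, such that
$$P(X_{t+1}=x\mid y^t)=q_{t+1}(x|y^t),\qquad\mathbb E[\Psi(\phi_t)\mid y^t]\ge0 .$$

On $\{\tau\le t\}$ we have $\phi_t\ge\frac12T(0)\mu e^{m\delta/2}$. By Lemma 3, $\Psi(\phi)\le-(\phi/2-1)^{1/N}$ for $\phi>2$, and $\Psi<K$ everywhere. Therefore
$$P(\tau\le t\mid y^t)\le\epsilon_m\quad\text{for all }t,\ y^t, \tag{11}$$
where $\epsilon_m=O(e^{-m\delta/(2N)})$, uniformly in $B$ and in the targets.

*Step 2: Avoiding $B$.* Follow this strategy until time $\tau$. Then ignore the feedback, and draw the remaining letters from $p^m$ conditioned on $x^\tau$ and on $X^m\notin B$. Call the new law $P'$. It avoids $B$.

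Since $\rho_\tau<1/2$, the law of the letters after $\tau$ is at most twice the i.i.d. law. Also, every target is at least $(1-1/m)p$, and $(1-1/m)^{-m}\le4$. Hence, for $j\le t$,
$$P'(\tau=j,\ y^t)\le P(\tau=j,\ y^j)\cdot2\prod_{i=j+1}^tQ(y_i)\le8\epsilon_mP(y^t).$$
The laws $P$ and $P'$ agree on $(X_{t+1},Y^t)$ on the event $\{\tau>t\}$. Together with (11), this gives
$$\big|P'(y^t,\ X_{t+1}=x)-q_{t+1}(x|y^t)P(y^t)\big|\le8m\epsilon_mP(y^t). \tag{12}$$

*Step 3: Exact matching.* To each strategy that avoids $B$, associate the vector
$$d(y^t,x)=\Pr[y^t,\ X_{t+1}=x]-p(x)\Pr[y^t],\qquad0\le t<m .$$
These vectors form a nonempty compact convex set. We must show that it contains $0$.

If it does not, there are numbers $\eta(y^t,x)$ with $\sum\eta\,d<0$ on the whole set. Since $\sum_xd(y^t,x)=0$, we may subtract constants so that $\sum_xp(x)\eta(y^t,x)=0$ at each history. Then
$$\sum\eta\,d=\sum_{t,y^t,x}\eta(y^t,x)\Pr[y^t,\ X_{t+1}=x].$$

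At a given history, let $\eta^*=\max_x\eta(y^t,x)$, so that $|\eta(y^t,x)|\le\eta^*/\mu$ for all $x$. Choose the target whose point mass is at a maximizer. The mean of $\eta$ under this target is $\eta^*/m$. By (12), the contribution of this history under $P'$ is at least
$$P(y^t)\,\eta^*\big(1/m-8m|\mathcal X|\epsilon_m/\mu\big).$$
For large $m$ this is nonnegative at every history, which is a contradiction. ∎

### D. Proof of Theorem 1 and Corollary 2

*Proof of Theorem 1.* For Part 1, redefine $\Lambda=e^{E+\delta}$. Choose $m\ge m_0(W,p,\delta/2)$ with $2\Lambda^{-m}\le e^{-m(E+\delta/2)}$, and set $\epsilon_0=\Lambda^{-2m}/m$. Following Miller [16], define
$$D_t(x^t)=\sum_{i\le t}\sum_{k\ge1}\Lambda^{i+k-1-t}\,\Pr\big[X_i^{i+k-1}\in F_{i,k}\ \big|\ X^t=x^t\big],$$
where the probability refers to i.i.d. letters with law $p$. We keep $D_t<\Lambda^{-m}$ at all multiples $t$ of $m$, starting from $D_0=0$.

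If this holds at time $t$, then (4) gives, for i.i.d. letters,
$$\mathbb E[D_{t+m}\mid x^t]\le\Lambda^{-m}D_t+m\epsilon_0\le2\Lambda^{-2m}.$$
Let $B(x^t)$ be the set of next blocks for which $D_{t+m}\ge\Lambda^{-m}$. By Markov's inequality, $p^m(B(x^t))\le2\Lambda^{-m}$. In the next block, use the strategy that Theorem 2 provides for $B(x^t)$.

A forbidden word ending in this block would contribute at least $\Lambda^{1-m}$ to $D_{t+m}$. So none occurs, and the combined strategy is admissible. Within each block, (5) holds conditionally on all earlier blocks of inputs and outputs. So the combined strategy is matched, and Lemma 1 applies.

For Part 2, let $y$ and $\gamma$ attain (3), and put
$$F=\Big\{x^k:\prod_{i=1}^k\ell_y(x_i)\ge1\Big\}.$$
Markov's inequality for the $\gamma$th power gives $p^k(F)\le e^{-kE}$. Under any strategy that avoids $F$, the probability of the output $(y,\dots,y)$ is an average of products $\prod_iW(y|x_i)$, each smaller than $Q(y)^k$. The output law is therefore not $Q^k$, and Lemma 2 applies. ∎

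*Proof of Corollary 2.* For each $k\times k$ square, let $\rho$ be the probability that it contains a pattern from $F$, given the rows already sent and with the remaining letters i.i.d.

In the next row, forbid every $k$-letter segment that would multiply the value $\rho$ of a square containing it by more than $e^{k(E+\delta/2)}$. Each segment belongs to at most $k$ squares. By Markov's inequality, the forbidden set at each position has probability at most $ke^{-k(E+\delta/2)}$. For large $k$, condition (4) holds with $\delta/4$, so the row can be sent with a matched strategy.

A completed square has $\rho\le e^{-k^2\delta/2}<1$, and hence $\rho=0$. Lemma 1 finishes the proof. ∎

## VI. Finite-State Constraints: Proof of Theorem 3

### A. Sufficiency

Put $\pi_1=\bar\pi$ and
$$\pi_{t+1}=\sum_xp(x)\ell_{y_t}(x)\,M_x\pi_t. \tag{13}$$
The coefficients sum to one, so $\pi_t\in\mathcal A$.

Choose a norm in which $M$ is a strict contraction about $\bar\pi$. Choose a closed ball in $\mathcal A$, centered at $\bar\pi$, that consists of nonnegative vectors. On this ball, the right side of (13) differs from $M\pi_t$ by $O(\theta_0)$. For small $\theta_0$, the sequence stays in the ball for every output sequence.

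The encoder starts at a vertex drawn from $\operatorname{out}\bar\pi$. At time $t$ and vertex $v$, it selects an outgoing edge $e$ with probability $\pi_t(e)/\operatorname{out}\pi_t(v)$ and sends its label.

Suppose that $\pi_t$ is the law of this edge given $y^{t-1}$. By Bayes' rule, the law of its terminal vertex given $y^t$ is
$$\sum_x\ell_{y_t}(x)\operatorname{in}_x\pi_t=\operatorname{out}\pi_{t+1}.$$
So the supposition holds for all $t$, by induction. Since $\pi_t\in\mathcal L$, the strategy is matched, and Lemma 1 applies. ∎

### B. Necessity

*Step 1: A stationary limit.* Take reliable codes whose rates tend to $C$. By (8) and Fano's inequality, $D(P_{Y^n}\|Q^n)=o(n)$.

Order the vertices of $G$. Among the paths labeled $X^t$, select the one with the first initial vertex, and let $e_t$ be its last edge. This edge is a function of $X^t$. The set of possible initial vertices only shrinks with $t$. Hence $e_t^+=e_{t+1}^-$, with a number of exceptions bounded by the number of vertices.

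Let $\pi_t$ be the law of $e_t$ given $Y^{t-1}$. Choose $t$ uniformly from $\{1,\dots,n-1\}$, and let $(\pi,Y,\pi')$ be a subsequential limit in distribution of $(\pi_t,Y_t,\pi_{t+1})$. Then $\pi'$ has the same law as $\pi$.

By the chain rule, the conditional law of $Y_t$ given $Y^{t-1}$ tends to $Q$ in probability. So $Y$ has law $Q$ and is independent of $\pi$. Full rank gives $\pi\in\mathcal L$. The exceptional times have vanishing frequency, so Bayes' rule gives
$$\operatorname{out}\pi'=\sum_x\ell_Y(x)\operatorname{in}_x\pi\quad\text{almost surely}. \tag{14}$$

*Step 2: Linear regression.* Put $\bar\pi=\mathbb E\pi$, $\xi=\pi-\bar\pi$ and $\xi'=\pi'-\bar\pi$. Let $U$ be the span of the support of $\xi$. The space $\bar\pi+U$ lies in $\mathcal L$, and its elements vanish wherever $\bar\pi$ does. Give $U$ the inner product in which $\xi$ has identity covariance. Define
$$N_y(\bar\pi+u)=\bar\pi+\mathbb E[\xi'\mid Y=y]+\mathbb E[\xi'\xi^{\mathsf T}\mid Y=y]\,u .$$

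Since $Y$ is independent of $\pi$, this is the least-squares regression of $\pi'$ on $\pi$ given $Y=y$. Regression preserves exact affine relations. Thus (14) gives
$$\operatorname{out}(N_y\omega)=\sum_x\ell_y(x)\operatorname{in}_x\omega\quad\text{for all }\omega\in\bar\pi+U. \tag{15}$$
The average $\sum_yQ(y)N_y$ maps $\bar\pi+u$ to $\bar\pi+Ru$, where $R=\mathbb E[\xi'\xi^{\mathsf T}]$. By the Cauchy–Schwarz inequality, $\|R\|\le1$.

A contraction splits orthogonally as $U=U_1\oplus U_0$, where $R$ is an isometry on $U_1$ and has spectral radius less than one on $U_0$. Let $\Pi$ be the projection onto $U_1$. The three quantities
$$\mathbb E|\Pi\xi'|^2,\qquad\mathbb E|R\Pi\xi|^2,\qquad\mathbb E\langle\Pi\xi',R\Pi\xi\rangle$$
all equal $\dim U_1$. Therefore $\Pi\xi'=R\Pi\xi$ almost surely. Regression preserves this relation too, so every $N_y$ maps $\mathcal A=\bar\pi+U_0$ into itself.

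*Step 3: Removing the channel.* By full rank, there are numbers $g_x(y)$ with
$$\sum_yg_x(y)\ell_y(x')=\mathbf 1\{x'=x\}/p(x).$$
Averaging over $x'$ shows that $\sum_yg_x(y)=1$. Adding $Q(y)-\sum_{x'}p(x')g_{x'}(y)$ to every $g_x(y)$ preserves these identities. We may therefore assume that $\sum_xp(x)g_x=Q$.

Put $M_x=\sum_yg_x(y)N_y$. These maps preserve $\mathcal A$, and (15) gives $\operatorname{out}(M_x\omega)=\operatorname{in}_x\omega/p(x)$. Finally, $M=\sum_yQ(y)N_y$, whose iterates converge to $\bar\pi$ on $\mathcal A$. ∎

## VII. Summary and concluding remarks

We determined the feedback capacity for two broad classes of input constraints by showing that it equals the unconstrained capacity. At a fixed noise level, the Chernoff information (3) is the exact exponent for the sets of words that can always be forbidden at no cost. For a fixed finite-state constraint on a symmetric channel, stabilizability decides whether the cost vanishes at high noise.

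The criterion also explains why the constraint in [1] costs capacity on every BSC. Density $1/2$ forces $\bar\pi$ onto the alternating cycle, which has a spectral null. The argument for Corollary 3, Part 3, then applies to that cycle.

We do not determine the capacity of a constraint that is not free. The constants $\epsilon_0$ and $k_0$ have not been optimized, and channels with zero transition probabilities are not covered. The exact noise threshold for a general constraint graph remains open.

## Appendix A. Proof of Lemma 3

**Construction.** Put
$$s_0=\min\{1,\mu(\lambda-1)\},\qquad s=\frac{\mu s_0}{4L},\qquad\Gamma=\frac2s\log\frac1\mu,$$
and fix $\vartheta\in(1/\lambda,A)$. Choose $\kappa\in(0,1]$ and $Z\ge3$ such that
$$3\kappa L\le s,\qquad2L\Gamma\mu^{-\Gamma}(3\kappa L+3/Z)\le(A-\vartheta)/2. \tag{16}$$
Choose $N\ge2$ with $\mu(1+\kappa)^N\ge4$. The number $\varepsilon\in(0,1)$ will be taken small in terms of these constants.

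Let $f(z)=\exp(-\varepsilon(z+3)^\varepsilon)$ for $z\ge-2$, and extend $f$ by its tangent line for $z<-2$. Put
$$g(z)=(-z)_+^N,\qquad\omega=(\vartheta-1/\lambda)e^{-\Gamma/\varepsilon},\qquad T=(f-\omega)_++g .$$
The function $T$ is convex. Since $f(z)\le1+(-z)_+$, we have $T\le2+2g$. For small $\varepsilon$ we have $\omega<f(0)$. Property 1 then holds, with $K$ defined by $f(K)=\omega$.

Fix $(q,a)$ and $c$. Let $\nu=qa$, which is a distribution with $\nu\ge\mu/L$, $\mathbb E_\nu[1/a]=1$ and $\mathbb E_\nu c=0$. Write $z_x=\beta z/a(x)+c(x)$, so that $\mathbb E_\nu z_x=\beta z$.

If $\max a\le\lambda$, take $\beta=1$. Jensen's inequality gives $\lambda\mathbb E_qT(z_x)\ge\mathbb E_\nu T(z_x)\ge T(z)$.

Assume from now on that $\max a>\lambda$. Since $\mathbb E_qa=1$, this implies $\min a\le1-s_0$.

**Choice of $\beta$.** Let $J$ be the set of $b>0$ for which some $t>0$ satisfies
$$c(x)\ge t\,(b/a(x)-1)\quad\text{for all }x. \tag{17}$$
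It contains $(0,\min a)$. Averaging under $\nu$ shows that $J\subseteq(0,1]$. Choose $b\in J$, and a corresponding $t$, with $(1+\kappa)b>\sup J$. Then $1/(2L)\le b\le1$. Set $\beta=(1+\kappa)^2b$.

Let $z<0$. Inequality (17) fails for some $x$ when $(b,t)$ is replaced by $((1+\kappa)b,\ (1+\kappa)|z|)$. This says that
$$\min_xz_x<(1+\kappa)z\qquad(z<0). \tag{18}$$

For $z>0$, put $\tilde a=a/b$, $u=1/\tilde a+c/z$ and $\chi=t/z$. Then
$$\mathbb E_\nu u=b,\qquad\tilde a u\ge1+\chi(1-\tilde a),\qquad z_x\le z\,(u(x)+3\kappa L). \tag{19}$$

We claim that $\min u\le1-2s$. This is immediate if $b\le1-s_0/2$. Otherwise, at a minimizer of $a$, (19) gives $u\ge b/\min a\ge1+s_0/2$. That letter has $\nu$-probability at least $\mu/L$, and $\mathbb E_\nu u\le1$, so the claim follows. By (16),
$$\min_xz_x\le(1-s)z\qquad(z>0). \tag{20}$$

**A truncation inequality.** Since $\mathbb E_q\tilde a\ge1$, there is $h\ge1$ such that $\hat a=\min(\tilde a,h)$ has $\mathbb E_q\hat a=1$. Note that $1/L\le\hat a\le1/\mu$. We show that, for every $\gamma\ge0$ and $z>0$,
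$$\mathbb E_q\hat a^\gamma\ge A,\qquad\mathbb E_q[\hat a^\gamma\tilde au]\le\mathbb E_q\hat a^\gamma. \tag{21}$$

For $\gamma\ge1$, the first inequality follows from Jensen's inequality. For $\gamma\le1$, observe that $a>\hat a$ only where $\hat a=h$. Hence
$$a^\gamma\le\hat a^\gamma+\gamma\hat a^{\gamma-1}(a-\hat a)\le\hat a^\gamma+\gamma h^{\gamma-1}(a-\hat a).$$
Taking expectations gives $\mathbb E_q\hat a^\gamma\ge\mathbb E_qa^\gamma\ge A$.

For the second inequality, put $w=h^\gamma-\hat a^\gamma\ge0$. By (19), $\mathbb E_q[\tilde au]=1$ and
$$\mathbb E_q[\hat a^\gamma\tilde au]=h^\gamma-\mathbb E_q[w\tilde au]\le\mathbb E_q\hat a^\gamma+\chi\,\mathbb E_q[w(\tilde a-1)].$$
Checking the cases $\tilde a<h$ and $\tilde a\ge h$ shows that $w(\tilde a-1)\le(h^\gamma-1)(\hat a-1)$. The right side has mean zero, which proves (21).

**Verification of (9).** By (18) and the choice of $N$, we have $\mathbb E_qg(z_x)\ge4g(z)$ for every $z$. If some $z_x\le-2$, then also $\mathbb E_qg(z_x)\ge\mu2^N\ge4$. In that case $\mathbb E_qT(z_x)\ge2+2g(z)\ge T(z)$.

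Suppose now that all $z_x>-2$. Then $z>-2$ by (18), and it remains to show that
$$\lambda\,\mathbb E_q(f(z_x)-\omega)_+\ge(f(z)-\omega)_+. \tag{22}$$
Put $v(x)=(z_x+3)/(z+3)$ and $\gamma=\varepsilon^2(z+3)^\varepsilon$. Since $\beta\le4$, we have $\mathbb E_\nu v\le4$, and so $0<v\le4L/\mu$. Moreover,
$$f(z_x)=f(z)\,\Phi(v(x)),\qquad\Phi(v)=\exp\big(-\gamma(v^\varepsilon-1)/\varepsilon\big),$$
and $\Phi$ is convex on $(0,\infty)$. There are three cases.

*(a) $z\le Z$.* Here $\gamma/\varepsilon\le\varepsilon(Z+3)^\varepsilon$, which tends to zero with $\varepsilon$. For small $\varepsilon$, we therefore have $\gamma\le\Gamma$ and $\mathbb E_q\Phi(v)\ge\vartheta$.

*(b) $z>Z$ and $\gamma\le\Gamma$.* Bound $\Phi$ below by its tangent at $1/\hat a(x)$. As $\varepsilon\to0$, we have $\Phi(1/\hat a)=\hat a^\gamma+o(1)$ and $\Phi'(1/\hat a)=-\gamma\hat a^{\gamma+1}+o(1)$. These estimates are uniform over the bounded ranges of $\gamma$ and $\hat a$. Since $v$ is bounded,
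$$\mathbb E_q\Phi(v)\ge\mathbb E_q\hat a^\gamma-\gamma\,\mathbb E_q[\hat a^{\gamma+1}v-\hat a^\gamma]-o(1).$$
By (19), $v\le\frac z{z+3}u+3\kappa L+3/Z$. Using $v>0$, $\hat a\le\tilde a$, $\mathbb E_q\tilde a\le2L$ and (21), we obtain
$$\mathbb E_q[\hat a^{\gamma+1}v]\le\mathbb E_q[\hat a^\gamma\tilde av]\le\mathbb E_q\hat a^\gamma+2L\mu^{-\Gamma}(3\kappa L+3/Z).$$
By (16) and (21), $\mathbb E_q\Phi(v)\ge(A+\vartheta)/2-o(1)$. This is at least $\vartheta$ for small $\varepsilon$.

In cases (a) and (b), $f(z)=e^{-\gamma/\varepsilon}\ge e^{-\Gamma/\varepsilon}$. The left side of (22) is then at least $\lambda(\vartheta f(z)-\omega)\ge f(z)$.

*(c) $z>Z$ and $\gamma>\Gamma$.* By (20), some $x$ has $v(x)\le1-s/2$. Then $v(x)^\varepsilon\le1-\varepsilon s/2$, so $\Phi(v(x))\ge e^{\gamma s/2}\ge1/\mu$. This letter alone contributes at least $\mu(f(z)/\mu-\omega)_+\ge(f(z)-\omega)_+$ to the expectation in (22). ∎

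## Appendix B. Proof of Corollary 3

*Part 1.* Let $U$ be the space of edge vectors whose sum over each label is zero. Let $H$ be the space of vertex vectors with total sum zero. An edge function annihilates $U$ exactly when it depends only on the label. The hypothesis at $\zeta=0$ therefore shows that $\operatorname{out}:U\to H$ is onto. Let $J_0$ be a linear right inverse.

We use Hautus's test [19]: there is a linear map $F$ for which $A_0+B_0F$ has spectral radius less than one, unless some left eigenvector of $A_0$ with eigenvalue of modulus at least one annihilates $B_0$.

Take $A_0=\operatorname{in}\circ J_0$, and let $B_0$ be the restriction of $\operatorname{in}$ to $U\cap\ker(\operatorname{out})$. Such an eigenvector, with eigenvalue $1/\zeta$, is a nonconstant $\varphi$ with
$$\varphi(\operatorname{out}u)=\zeta\,\varphi(\operatorname{in}u)\quad\text{for all }u\in U.$$
This is a solution of (6) with $|\zeta|\le1$, which is excluded. So $\operatorname{out}$ has a right inverse $J=J_0+F$ such that $\operatorname{in}\circ J$ has spectral radius less than one.

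Take $\mathcal A=\mathcal L$ and
$$M_x\pi=\bar\pi+J\big(\operatorname{in}_x\pi/p(x)-\operatorname{out}\bar\pi\big).$$
Then $M\pi-\bar\pi=J\operatorname{in}(\pi-\bar\pi)$, so Definition 2 is satisfied.

*Part 2.* To obtain $\bar\pi$, mix the uniform distributions on the two cycles with a small multiple of a strictly positive stationary edge distribution.

Consider a solution of (6). If $\zeta\ne0$, iterating along the two paths gives $\zeta^j(h(1)-h(0))=0$ for some $j$. If $\zeta=0$, the vertex where the paths separate gives $h(0)=h(1)$. In both cases $h$ is constant.

If $\zeta=1$, a cycle gives $h=0$, and connectivity makes $\varphi$ constant. If $\zeta\ne1$, add a constant to $\varphi$ to make $h=0$. Then $\varphi(v)=\zeta^j\varphi(v)$ for every length $j$ of a closed walk through $v$. Aperiodicity gives $\varphi=0$.

*Part 3.* Suppose that $(G,p)$ is stabilizable. Then $M\bar\pi=\bar\pi$, so $\operatorname{in}\bar\pi=\operatorname{out}\bar\pi$. Put $\psi(\pi)=\sum_e\pi(e)\varphi(e^-)$. For $\pi\in\mathcal A$, (6) gives $\psi(\pi)=\zeta\psi(M\pi)+\mathbb E_ph$. Hence
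$$\psi(\pi)-\psi(\bar\pi)=\zeta^j\big(\psi(M^j\pi)-\psi(\bar\pi)\big)\to0,$$
and $\psi$ is constant on $\mathcal A$.

Now $\psi(M_x\bar\pi)$ is the mean of $\varphi(e^+)$ given $x(e)=x$, when $e$ has law $\bar\pi$. So $\varphi(e^+)$ is uncorrelated with $h(x(e))$, and (6) gives
$$\operatorname{Var}\varphi(e^-)=\operatorname{Var}\varphi(e^+)+\operatorname{Var}h(x(e)).$$
Since $e^-$ and $e^+$ have the same law, $h$ must be constant. This is a contradiction. ∎

## Appendix C. Proof of Theorem 4

By Lemmas 1 and 2, the constraint is free exactly when admissible matched strategies exist for all lengths. Put $\theta=1-2\alpha$, and define the increasing maps
$$\Theta_1(u)=(1-\theta)u+\theta/2,\qquad\Theta_0(u)=(1+\theta)u .$$

Under a matched strategy, the output $y_t$ multiplies the probability of any input prefix ending in $0$ by $1+\theta$ if $y_t=0$, and by $1-\theta$ if $y_t=1$. The symbol $y_t$ then has posterior probability $(1+\theta)/2$. A mass of at least $\theta/2$ must therefore switch away from it at time $t+1$.

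*Necessity.* Let $R_t$ be the probability, given $y^{t-1}$, that a switch from $1$ to $0$ occurs at some time in $[2,t]$. For $t\le d+2$, this event forces $X_t=0$. Thus $R_1=0$, $R_{t+1}\ge\Theta_{y_t}(R_t)$ for $t\le d+1$, and $R_{d+2}\le1/2$. For the output $1^j0^{d+1-j}$, we obtain
$$\tfrac12\ge\Theta_0^{d+1-j}\Theta_1^j(0)=\tfrac12\big(1-(1-\theta)^j\big)(1+\theta)^{d+1-j}.$$
This is (7).

*Sufficiency.* Let $X_1$ be uniform. After each output $y_t$, switch a mass of exactly $\theta/2$ away from the symbol $y_t$, using only prefixes whose current run is allowed to end. Make no other switches. This strategy is admissible and matched. It is feasible as long as the prefixes that end in $y_t$ and cannot yet switch have mass at most $1/2$.

By symmetry, let $y_t=0$. These prefixes switched to $0$ during the last $d$ steps, so their mass is
$$\Theta_{y_t}\circ\Theta_{y_{t-1}}\circ\dots\circ\Theta_{y_{t-d}}(0),$$
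where $y_i=0$ for $i\le0$. Since $\Theta_0\circ\Theta_1-\Theta_1\circ\Theta_0=\theta^2/2>0$, the mass is largest when all the maps $\Theta_1$ are applied first. By (7), it is at most $1/2$. ∎

## References

[1] O. Sabag, H. H. Permuter and N. Kashyap, "Feedback capacity and coding for the BIBO channel with a no-repeated-ones input constraint," arXiv:1701.06174.

[2] C. E. Shannon, "The zero error capacity of a noisy channel," *IRE Trans. Inf. Theory*, 1956.

[3] S. Yang, A. Kavčić and S. Tatikonda, "Feedback capacity of finite-state machine channels," *IEEE Trans. Inf. Theory*, 2005.

[4] O. Sabag, H. H. Permuter and N. Kashyap, "The feedback capacity of the (1,∞)-RLL input-constrained erasure channel," arXiv:1503.03359.

[5] O. Peled, O. Sabag and H. H. Permuter, "Feedback capacity and coding for the (0,k)-RLL input-constrained BEC," arXiv:1712.02690.

[6] V. A. Rameshwar and N. Kashyap, "A feedback capacity-achieving coding scheme for the (d,∞)-RLL input-constrained binary erasure channel," arXiv:2204.06780.

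[7] O. Sabag, H. H. Permuter and H. D. Pfister, "A single-letter upper bound on the feedback capacity of unifilar finite-state channels," *IEEE Trans. Inf. Theory*, 2017.

[8] D. Tsur, O. Sabag, N. Kashyap, H. Permuter and G. Kramer, "Directed information: Estimation, optimization and applications in communications and causality," arXiv:2602.09711.

[9] Y. Li and G. Han, "Asymptotics of input-constrained erasure channel capacity," arXiv:1605.02175.

[10] H. H. Permuter, H. Asnani and T. Weissman, "Capacity of a POST channel with and without feedback," *IEEE Trans. Inf. Theory*, 2014.

[11] L. R. Varshney, "Inverse design of finite-state channels by dynamic measure matching," arXiv:2611.02400.

[12] O. Shayevitz and M. Feder, "Optimal feedback communication via posterior matching," *IEEE Trans. Inf. Theory*, 2011.

[13] M. Bastani Parizi and E. Telatar, "On channel resolvability in presence of feedback," arXiv:1607.02298.

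[14] E. R. Berlekamp, *Block Coding with Noiseless Feedback*, Ph.D. thesis, MIT, 1964.

[15] J. N. Cooper and R. B. Ellis, "Linearly bounded liars, adaptive covering codes, and deterministic random walks," arXiv:0909.0029.

[16] J. S. Miller, "Two notes on subshifts," *Proc. Amer. Math. Soc.*, vol. 140, pp. 1617–1622, 2012.

[17] B. H. Marcus and P. H. Siegel, "On codes with spectral nulls at rational submultiples of the symbol frequency," *IEEE Trans. Inf. Theory*, 1987.

[18] H. H. Permuter, T. Weissman and A. J. Goldsmith, "Finite state channels with time-invariant deterministic feedback," arXiv:cs/0608070.

[19] M. L. J. Hautus, "Stabilization, controllability and observability of linear autonomous systems," *Indag. Math.*, 1970.
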